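# Exact scaling functions of the biased miscible-immiscible transition in a dense binary Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional binary Bose gas is ramped from its miscible to its immiscible phase on a time scale $\tau_Q$, while a detuning $b$ favours one component. Bayocboc, Dziarmaga and Zurek simulated this ramp with the truncated Wigner method and proposed a phenomenological law for its outcome. We treat the exact many-body dynamics for slow ramps at fixed $b\tau_Q$, assuming that the density exceeds a fixed power of the quench time and the ring length. We prove the biased Kibble-Zurek scaling of the population imbalance $M$ and identify its scaling function with a Painlevé II transcendent. At the end of the ramp, $1-M\simeq-\ln(1-e^{-\pi b\tau_Q})/(\pi\Omega_c\tau_Q)$, where $\Omega_c$ is the critical coupling, and there are no kinks. This holds on both sides of the adiabatic crossover, although $b^{3/2}\tau_Q\to0$. The phenomenological crossover in $b^{3/2}\tau_Q$ therefore cannot be independent of the density.

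## I. Introduction

Two hyperfine components of a Bose-Einstein condensate that repel each other strongly can be kept mixed by a coherent coupling $\Omega$. Below a critical value $\Omega_c$ the mixture becomes unstable, and each part of the gas has to choose one component.

The Kibble-Zurek mechanism [1] describes this choice when $\Omega$ is lowered at a finite rate. In mean-field theory the gap closes as $|\Omega-\Omega_c|^{1/2}$ and the critical dispersion is linear. Adiabaticity then fails within a time $\hat t\propto\tau_Q^{1/3}$ of the critical point, and domains of size $\hat\xi\propto\tau_Q^{1/3}$ appear. This law was found in simulations [2] and has recently been observed in sodium [3].

## II. Quench with a bias

A bias $b$ rounds the transition and suppresses defects [4,5]. With mean-field exponents, the scaling hypothesis of Rams, Dziarmaga and Zurek [4] reads

$$M(t)=(b/\Omega_c)^{1/3}F_M(t/\hat t,\,b\tau_Q).\tag{1}$$

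The critical value $f_M(x)=F_M(0,x)$ should grow as $x^{2/3}$ for small $x$ and saturate for large $x$.

Bayocboc, Dziarmaga and Zurek [6] tested Eq. (1) for the binary condensate. Their critical data collapsed cleanly only when the ultraviolet-divergent Wigner noise was switched off. At the end of the ramp their data collapsed in another variable, $b^{3/2}\tau_Q$, which they proposed phenomenologically.

Later work found an exponential suppression of defects by a bias in dissipative models [7] and explained it by a large-deviation estimate [8]. For the biased Ising chain, Ref. [9] describes the final magnetization in the adiabatic regime by a Landau-Zener form with two fitted constants. None of these works derives the scaling functions from a many-body Hamiltonian, as we do here.

Two of our tools are borrowed.

- The Painlevé II equation is known to govern slow passage through a bifurcation in models with a few collective modes [10]. Its connection problem has been studied in general [11]. We derive the special case that we need and claim no novelty for it as a fact about that equation.
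- Comparing the exact and Bogoliubov evolutions in norm is the method of Refs. [12]. General bounds of this kind grow at least exponentially in time. A linear bound is known for a homogeneous condensate without a ramp [13].

The main new step is a polynomial bound on fluctuations along the whole ramp. The condensate crosses the critical region, is left oscillating, and then resonates with pairs of phonons.

## III. System

We use the model of Ref. [6]: $N$ atoms of mass $m_a$ on a ring, with $g_{11}=g_{22}=g$, $g_{12}>g>0$ and $\hbar\Omega_c=(g_{12}-g)\rho/2$ at density $\rho$. The unit of time is $1/\Omega_c$. The unit of length is $(\hbar/m_a\Omega_c)^{1/2}$, of the order of the spin healing length. In these units the ring has length $L\ge1$, the density is $\Lambda=N/L$, and

$$H(t)=\sum_j\Big[-\tfrac12\partial_j^2-\Omega(t)\sigma_j^x-\tfrac b2\sigma_j^z\Big]+\frac1\Lambda\sum_{i<j}(G-\sigma_i^z\sigma_j^z)\,\delta(x_i-x_j).\tag{2}$$

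Here $G=(g_{12}+g)/(g_{12}-g)>1$. The ramp is $\Omega=1-t/\tau$ for $-\tau\le t\le\tau$, with $\tau=\Omega_c\tau_Q$. We define

$$h=b\tau/2,\qquad \lambda=(\tau/4)^{1/3},\qquad s=t/\lambda .\tag{3}$$

The imbalance is $M=\langle N_1-N_2\rangle/N$. Kinks are sign changes of the measured $N_1-N_2$ between neighbouring cells, with the ring divided into $\lfloor L\rfloor$ equal cells.

**Theorem.** Fix $G>1$ and $h>0$. There is an exponent $p=p(G,h)$ with the following property. Let $\tau\to\infty$ with $\Lambda\ge(\tau L)^p$, and start in the exact ground state of $H(-\tau)$.

(a) Uniformly on bounded intervals of $s$, $\lambda M(\lambda s)\to y_h(s)$. Here $y_h$ is the unique solution of

$$y''=sy-2y^3+h,\qquad y=O(1/|s|)\ \text{ as } s\to-\infty .\tag{4}$$

(b) At the end of the ramp,

$$\tau\,[1-M(\tau)]\to-\frac1\pi\ln\big(1-e^{-2\pi h}\big).\tag{5}$$

(c) With probability tending to one, every cell has $N_1>N_2$ at $t=\tau$.

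The length $L$ may be any power of $\tau$, so the ring may be much longer than $\hat\xi$ and than the distance sound travels during the ramp.

Section IV solves the motion of a uniform condensate. Section V bounds its Bogoliubov fluctuations, and Sec. VI passes to the exact dynamics. Sections VII and VIII complete the proof and compare with Ref. [6], and Sec. IX comments on experiments. Throughout, $\tau$ is large, $C$ and $c$ are positive constants depending only on $G$ and $h$, and $\asymp$ means equality up to such constants.

## IV. Model properties

### A. The critical region

A uniform condensate with spinor $\chi$ and Bloch vector $\mathbf n=(n_x,n_y,z)$ obeys

$$\dot{\mathbf n}=2\,\mathbf n\times\mathbf B,\qquad \mathbf B=(\Omega,0,z+b/2).\tag{6}$$

We start it at the minimum of $E=\Omega(1-n_x)-z^2/2-bz/2$, where $z>0$ and $E<0$. Since $\dot E=-(1-n_x)/\tau\le0$, the energy stays negative. Since $E\ge0$ at $z=0$, the polarization $z$ stays positive. Using $1-n_x\ge(n_y^2+z^2)/2+z^4/8$, we get

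$$\Omega n_y^2+(\Omega-1)z^2+\Omega z^4/4<bz .\tag{7}$$

Put $y=\lambda z$ and $v=-2\lambda^2n_y$. On bounded intervals of $s$, Eq. (7) bounds $y$ and $v$, and $n_x=1-z^2/2+O(\lambda^{-4})$. Equation (6) becomes

$$y'=v+O(\lambda^{-2}),\qquad v'=sy-2y^3+h+O(\lambda^{-2}).$$

Every subsequential limit therefore solves the differential equation (4), with

$$y\ge0,\qquad y'^2-sy^2+y^4\le2hy .\tag{8}$$

For $s<0$ this gives $y\le2h/|s|$ and $|y'|\le2h|s|^{-1/2}$.

The difference $D$ of two solutions of problem (4) obeys $D''=[s+O(s^{-2})]D$. By the Liouville-Green approximation, a nonzero $D$ oscillates with amplitude $\propto|s|^{-1/4}$, which contradicts $D=O(1/|s|)$. Hence $y_h$ exists and is unique, and $(y,v)\to(y_h,y_h')$.

### B. Capture by the favoured well

We show that $y=y_h$ satisfies

$$y'^2+(y^2-s/2)^2=o(s^2)\qquad(s\to+\infty).\tag{9}$$

With $y=(s/2)^{1/2}Y(\vartheta)$, $\vartheta=\frac23s^{3/2}$ and $h_1=2^{3/2}h/3$,

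$$Y_{\vartheta\vartheta}+Y_\vartheta/\vartheta=Y-Y^3+Y/(9\vartheta^2)+h_1/\vartheta .$$

By Eq. (8), $Y\ge0$ and both $Y$ and $Y_\vartheta$ are bounded. The function $\mathcal E=Y_\vartheta^2/2+(Y^2-1)^2/4-h_1Y/\vartheta$ has derivative $-Y_\vartheta^2/\vartheta+O(\vartheta^{-2})$. So it has a limit $\mathcal E_\infty\ge0$, and $\int^\infty Y_\vartheta^2\,d\vartheta/\vartheta<\infty$.

Suppose $Y\le1/2$ on $[\vartheta_1,\vartheta_2]$, with $\vartheta_1$ large and $\vartheta_2\le2\vartheta_1$. Then $W=Y+2h_1/(3\vartheta_1)$ obeys $W_{\vartheta\vartheta}+W_\vartheta/\vartheta\ge3W/4$. The maximum principle gives

$$W\le e^{-(\vartheta-\vartheta_1)/2}+e^{-(\vartheta_2-\vartheta)/2}.$$

At the midpoint this forces $\vartheta_2-\vartheta_1\le C\ln\vartheta_1$. Thus every interval of length $C\ln\vartheta$ contains a point with $Y>1/2$.

If $\mathcal E_\infty>0$, then $|Y_\vartheta|+|Y_{\vartheta\vartheta}|\ge c$ at such a point. The third derivative is bounded, so the next unit interval contributes at least a constant to $\int Y_\vartheta^2\,d\vartheta$. As $\int^\infty d\vartheta/(\vartheta\ln\vartheta)$ diverges, this is a contradiction. Hence $\mathcal E_\infty=0$, which proves Eq. (9).

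### C. The rest of the ramp

For $t>0$ define

$$m=\sqrt{1-\Omega^2},\qquad \eta=(\tau m^3)^{-1/2},\qquad Z=\frac{n_x-\Omega+in_y}{m^2}=\eta w .\tag{10}$$

Since $t/\tau\le m^2\le2t/\tau$, we have $\eta\asymp s^{-3/4}$ and $m\eta^2\le1/t$. Also

$$z=m\,(1-2\Omega\operatorname{Re}Z-m^2|Z|^2)^{1/2}.\tag{11}$$

With $d\theta=2m\,dt$ and $f=\frac12-ih\Omega$, Eq. (6) becomes exactly

$$w_\theta=-i\Big(\frac zm+hm^2\eta^2\Big)w-\frac{\Omega\eta^2}4w+\eta f,\tag{12}$$

while $\eta_\theta=-\frac34\Omega\eta^3$ and $\Omega_\theta=-\frac12m^2\eta^2$.

Let $R=1+|w|$. As long as $\eta R$ is small,

$$w_\theta=-iw+i\Omega\eta\,w\operatorname{Re}w+\eta f+O(\eta^2R^3).$$

Consider

$$I=|w|^2-2\eta\operatorname{Re}(i\bar fw)-\tfrac12\Omega\eta^2\operatorname{Re}(i\bar fw^2).\tag{13}$$

In $I_\theta$ the terms of order $\eta$ cancel. Those of order $\eta^2$ are

$$\Omega\eta^2\big[-\tfrac12|w|^2+2\operatorname{Re}(\bar fw)\operatorname{Re}w-\operatorname{Re}(\bar fw^2)\big],$$

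and they vanish because $\operatorname{Re}f=\frac12$. Thus $I_\theta=O(\eta^3R^3)$, and $(1+I)^{-1/2}$ changes at a rate $O(\eta^3)$.

The integral of $\eta^3d\theta$ from $t=\lambda T$ to $\tau$ is at most $CT^{-3/4}\asymp\eta(\lambda T)$. So if $\eta R$ is small enough at $t=\lambda T$, then $R\le CR(\lambda T)$ for the rest of the ramp.

At fixed $s$ and $\tau\to\infty$, Sec. IV A gives

$$|w|^2\to2A(s),\qquad A(s)=\frac{y'^2+(y^2-s/2)^2}{\sqrt{2s}},\qquad |Z|^2\to\frac{\sqrt{2s}\,A(s)}{s^2}.$$

By Eq. (9), the smallness condition holds for a large fixed $T$. Consequently $|w|\le C$ on $[\lambda T,\tau]$, and $|w|^2$ changes by only $O(s^{-3/4})$ after any $s\ge T$.

It follows that $A(s)$ has a limit $A_\infty$ and that $|w(\tau)|^2\to2A_\infty$. At $t=\tau$, Eq. (11) reads $z=(1-|w|^2/\tau)^{1/2}$, so

$$\tau[1-z(\tau)]\to A_\infty .\tag{14}$$

### D. The value of $A_\infty$

Equation (4) is the compatibility condition of the Flaschka-Newell pair [14],

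$$i\partial_r\psi=\big[2y'\sigma^x+(4ry-h/r)\sigma^y+(4r^2+s-2y^2)\sigma^z\big]\psi,\qquad i\partial_s\psi=(y\sigma^y+r\sigma^z)\psi .\tag{15}$$

The first equation describes a spin in an auxiliary time $r>0$. Let $P$ be the probability that a spin starting with $\sigma^y=-1$ as $r\to0$ ends with $\sigma^z=+1$ as $r\to\infty$. The second equation conserves $\sigma^y$ as $r\to0$ and $\sigma^z$ as $r\to\infty$. Hence $P$ does not depend on $s$, and we evaluate it at both ends.

We use two standard facts about a spin in a nonvanishing field $\mathbf f(r)$.

1. Its component along the field changes by at most the angle swept by the field.
2. Suppose $|\mathbf f|\ge cr$, $|\mathbf f'|\le C|\mathbf f|/r$ and $|\mathbf f''|\le C|\mathbf f|/r^2$ for $r\ge r_0$. Then that component changes by $O(r_0^{-2})$ there, by one integration by parts.

Near $r=0$ the solution is a Frobenius series, which depends continuously on the coefficients.

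*The limit $s\to-\infty$.* Put $r=\varrho/|s|$. For $\varrho\le\varrho_0$ the Hamiltonian tends to $-(h/\varrho)\sigma^y-\sigma^z$.

For larger $\varrho$, first exclude the interval of length 2 centred on the zero of $4r^2+s-2y^2$. Outside it, the ratio of the transverse to the $z$ component of the field is $O(1/\varrho_0)+o(1)$, by the bounds following Eq. (8). Its components are rational functions of bounded degree, so its total variation is equally small. Inside the excluded interval the transverse field is $O(|s|^{-1/2})$. Thus $\langle\sigma^z\rangle$ changes by only $O(1/\varrho_0)+o(1)$ after $\varrho_0$.

In the limiting problem, write the amplitude of $\sigma^y=-1$ as $\varrho^{-ih}F$. Then $F''-2ihF'/\varrho+F=0$, so $F\propto\varrho^{1/2+ih}J_{-1/2-ih}(\varrho)$. At large $\varrho$ the amplitude is proportional to $\cos(\varrho+i\pi h/2)$. Its $e^{i\varrho}$ part belongs to $\sigma^z=+1$, which gives

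$$P=\frac1{1+e^{2\pi h}} .\tag{16}$$

*The limit $s\to+\infty$.* Put $r=\varrho/(2\sqrt y)$. The field becomes

$$\Big(\frac{y'}{\sqrt y},\ \ \varrho-\frac h\varrho,\ \ \frac{s-2y^2}{2\sqrt y}+\frac{\varrho^2}{2y^{3/2}}\Big).$$

Up to a rotation about the $y$ axis, for $\varrho\le\varrho_0$ the Hamiltonian tends to $(\varrho-h/\varrho)\sigma^y+g_0\sigma^x$, with $g_0^2=2A_\infty$. This is a Landau-Zener-Coulomb model [15]. For $\varrho>\varrho_0$ fact 2 applies, and the field turns from nearly $+y$ to $+z$. So $P$ is the probability of a flip of $\sigma^y$ in this model.

Write the amplitude of $\sigma^y=-1$ as $\varrho^{-ih}e^{i\varrho^2/2}F$. Then

$$F''+2i(\varrho-h/\varrho)F'+g_0^2F=0,\qquad F={}_1F_1\big(-\tfrac i4g_0^2;\tfrac12-ih;-i\varrho^2\big).$$

Kummer's asymptotic formula and $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ give

$$|F(\infty)|^2=e^{-\pi g_0^2/4}\,\frac{\cosh\pi(h-g_0^2/4)}{\cosh\pi h}.$$

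Therefore $P=1-|F(\infty)|^2=(1-e^{-\pi A_\infty})/(1+e^{-2\pi h})$. Comparison with Eq. (16) yields

$$A_\infty=-\frac1\pi\ln(1-e^{-2\pi h}).\tag{17}$$

## V. Bogoliubov fluctuations

Write the fluctuation field as $\varphi=\varphi_d\chi+\varphi_s\chi_\perp$. Fix the phase of $\chi_\perp$ by $\chi^\dagger\boldsymbol\sigma\chi_\perp=\mathbf e_1-i\mathbf e_2$, where

$$\mathbf e_1=(-z,0,n_x)/n_\perp,\qquad \mathbf e_2=\mathbf n\times\mathbf e_1,\qquad n_\perp=(1-n_y^2)^{1/2}.$$

This frame is regular because $n_y$ is uniformly small, by Sec. IV.

For a standing wave with wave number $k$, put $e=k^2/2$ and $\varphi_j=(q_j+ip_j)/\sqrt2$. The second-order expansion of the Gross-Pitaevskii energy in the moving frame is

$$H_2=\frac e2(q_d^2+p_d^2)+\frac{e+\kappa}2(q_s^2+p_s^2)+Gq_d^2-\Big(zq_d+\frac{n_xq_s+n_yzp_s}{n_\perp}\Big)^2 .\tag{18}$$

Here $\kappa=2\mathbf B\cdot\mathbf n+\dot{\mathbf e}_1\cdot\mathbf e_2=2\mathbf B\cdot\mathbf n/n_\perp^2$. At $k=0$ the pair $(q_d,p_d)$ is absent, since it is the condensate itself.

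**Proposition 1.** Write the flow of $H_2$ from $-\tau$ to $t$ as $\varphi_k\mapsto u_k\varphi_k+v_k\varphi_{-k}^*$. There is $p_0(G,h)$ such that, with $Q=(\tau L)^{p_0}$ and for all $|t|\le\tau$,

$$\sup_k\|u_k\|\le Q,\qquad \sum_k(1+e)\|v_k\|^2\le Q^2 .\tag{19}$$

To prove this we exhibit norms whose growth rates integrate to $O(\ln\tau)$, uniformly in $k$. Each is within a factor $(\tau L)^C$ of the Euclidean norm, because $e\ge2\pi^2/L^2$ for $k\ne0$. The norm is changed at most twice.

### A. Up to $t=\lambda T$

In this subsection only, let $\bar t=\max(-t,\lambda)$ and $m^2=\bar t/\tau$. Equation (7) gives $z+|n_y|\le C/\bar t$, and $m\bar t\ge1/2$. Hence $H_2$ equals

$$\tfrac12\big[ep_d^2+(e+2G)q_d^2+(e+2+2m^2)p_s^2+(e+2m^2)q_s^2\big]$$

plus $O(1/\bar t)\,q_dq_s$ and a form in $(q_d,q_s,p_s)$ with coefficients $O(1/\bar t^2)$.

Let $J$ be the sum of the actions of the two displayed oscillators. Then $q_d^2$, $p_s^2$ and $|q_dq_s|$ are at most $CJ$, and $q_s^2\le CJ/m$. The perturbation is thus bounded by $CJ/\bar t$. Also $|\dot m|/m\le1/\bar t$. Therefore $|\dot J|\le CJ/\bar t$, and the rate integrates to $O(\ln\tau)$.

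### B. Normal modes after $t=\lambda T$

Now $m$ is given by Eq. (10), and $|Z|\le C\eta$. We enlarge $T$ if necessary, so that $\eta$ is small. At $Z=b=0$, Eq. (18) becomes $H_0=\frac12(p^T\mathsf Ap+q^T\mathsf Cq)$, with

$$\mathsf A=\begin{pmatrix}e&0\\0&e+2\end{pmatrix},\qquad \mathsf C=\begin{pmatrix}e+2G-2m^2&-2m\Omega\\-2m\Omega&e+2m^2\end{pmatrix}.\tag{20}$$

Since $G>1$, we have $\mathsf C\ge c\,\mathrm{diag}(e+1,e+m^2)$. Define

$$\mathsf D=(\mathsf A^{1/2}\mathsf C\mathsf A^{1/2})^{1/2},\qquad a=(\mathsf D^{1/2}\mathsf A^{-1/2}q+i\mathsf D^{-1/2}\mathsf A^{1/2}p)/\sqrt2,$$

so that $H_0=a^\dagger\mathsf Da$. With $\alpha=e(e+2G)$ and $\beta=e(e+2)$, the eigenvalues $\omega_\pm$ of $\mathsf D$ satisfy

$$\omega_+^2+\omega_-^2=\alpha+\beta+4m^2,\qquad \omega_+^2\omega_-^2=\beta[\alpha+4(G-1)m^2].\tag{21}$$

Hence $\omega_+^2\asymp(e+1)(e+m^2)$ and $\omega_-^2\asymp e(e+1)$. The lower diagonal entry of $\mathsf D^2$ shows that $\omega_+\ge2m$.

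For $0<\nu<4$ and $k\ne0$,

$$(\omega_-^2-\nu m^2)(\omega_+^2-\nu m^2)=\alpha\beta+[4(G-1)\beta-\nu(\alpha+\beta)]m^2-\nu(4-\nu)m^4 .\tag{22}$$

As a polynomial in $m^2$, the right side has one positive and one negative root. So $\omega_-/m$ crosses each level below 2 at most once, and from above.

Call a quadratic form *admissible* if it is $m^2$ times a form in $(q_d,q_s,p_s)$, plus a multiple of $m\,q_dq_s$, with bounded coefficients. The lower bound on $\mathsf C$ and $H_0\le\omega_+|a|^2$ show that any admissible form $\mathcal Q$ obeys

$$|\mathcal Q|\le Cm|a|^2,\qquad |\mathcal Q|\le CH_0 .\tag{23}$$

By the second bound, its matrix elements between modes $i$ and $j$ are $O(\sqrt{\omega_i\omega_j})$.

Inserting Eqs. (10) and (11) into Eq. (18) gives $H_2=H_0+V$, up to $\eta^2$ times an admissible form, where

$$V=\operatorname{Re}Z\,\big[\Omega m^2(2q_d^2-3q_s^2-p_s^2)+2m(\Omega^2-m^2)q_dq_s\big]-2m^3\operatorname{Im}Z\,(mq_d+\Omega q_s)p_s .\tag{24}$$

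The two forms multiplying $\operatorname{Re}Z$ and $\operatorname{Im}Z$ are admissible. Their time derivatives, and $\dot H_0$, are $1/t$ times admissible forms.

The remainder contributes only $m\eta^2\le1/t$ to the growth rate. For the same reason we may replace $Z$ in $V$ by

$$\tilde Z=\eta\,[w+i\eta(\Omega w\operatorname{Im}w+f)].$$

By Eq. (12), $d\tilde Z/dt=-2im\tilde Z+O(\eta/t)$.

### C. Removing the oscillation

A direct bound on $V$ would give growth $e^{C\sqrt\tau}$, so its oscillation must be used. We will see that the time dependence of the basis contributes $O(1/t)$. Then $\mathbf a=(a,\bar a)$ obeys

$$\dot{\mathbf a}=[\mathsf L+\mathsf V+O(1/t)]\,\mathbf a,\qquad \mathsf L=-i\,\mathrm{diag}(\mathsf D,-\mathsf D).$$

The number-conserving part of $\mathsf V$ is anti-Hermitian and causes no growth.

Split $\mathsf V=\mathsf V_1+\mathsf V_2$ and substitute $\mathbf a=(1+\mathsf X)\mathbf c$ with $\|\mathsf X\|\le\frac12$. Direct substitution gives $\dot{\mathbf c}=(\mathsf L+\mathsf V_2+\mathsf R)\mathbf c$, where

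$$\|\mathsf R\|\le C\Big[\frac1t+\|\mathsf X\|\big(\|\mathsf V_1\|+\|\mathsf V_2\|\big)+\|\dot{\mathsf X}-[\mathsf L,\mathsf X]-\mathsf V_1\|\Big].\tag{25}$$

In the eigenbasis of $\mathsf L$, an entry $\tilde ZU$ of $\mathsf V_1$ is removed by the entry

$$X=\frac{\tilde ZU}{i\Delta+\gamma},\tag{26}$$

and likewise for terms containing $\tilde Z^*$. Here $\Delta$ is the difference of the two signed frequencies, shifted by $\mp2m$, and $\gamma\ge0$ is a regulator. By Eq. (22), each $k\neq0$ passes through at most two regimes, in the following order.

**Regime 1: $\omega_-\ge3m/2$.** Here $\omega_+\asymp\omega_-$ and $\|\dot{\mathsf D}\|\le C\omega_+/t$, so the change of basis contributes $O(1/t)$.

Take $\mathsf V_1$ to be the pair-creation blocks, and set $\gamma=0$. Equation (26) amounts to inverting $X\mapsto\mathsf DX+X\mathsf D\pm2mX$. This map is at least $2\omega_-/3$, so no eigenvectors are needed and degeneracies are harmless.

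By Eq. (23), $\|\mathsf X\|\le C\eta$ and $\|\mathsf V\|\le Cm\eta$. The last term of Eq. (25) is $O(\eta/t)$. The growth rate is therefore $O(1/t)$.

**Regime 2: $\mu\equiv\omega_-/m\le3/2$.** Here $\omega_+\asymp m$ and $\omega_+-\omega_-\ge m/2$, and we use the real eigenvectors of $\mathsf D$.

First-order perturbation theory expresses the time derivative of this basis through the entries of $\dot H_0$, divided by $2\omega_\pm$ or $\omega_+\pm\omega_-$. By Eq. (23), its diagonal blocks are $O(1/t)$ and its off-diagonal blocks are $O(\sqrt\mu/t)$. The entries of $\mathsf V$ then obey

$$|U_{++}|\le Cm,\qquad |U_{+-}|\le Cm\sqrt\mu,\qquad |U_{--}|\le Cm\mu,$$

and their derivatives obey the same bounds divided by $t$.

We also need $|U_{--}|\le C\Omega m\mu$. On the lower mode,

$$[(e+2)(e+2m^2)-\omega_-^2]\,q_s=2m\Omega(e+2)\,q_d,$$

and the bracket is at least $7m^2/4$. So the amplitudes of $mq_s$ and $p_s$ are at most $C\Omega$ times that of $q_d$. Every term of Eq. (24) then carries a factor $\Omega$.

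First remove the whole $++$ block with $\gamma=0$. Its denominators satisfy $|\Delta|\ge2m$, so the error is $O(1/t)$. This step alone settles $k=0$, where only the upper mode exists.

What remains has norm at most $C\eta m\sqrt\mu$. In a second substitution, remove its pair-creation entries with $\gamma=K_0\eta m\sqrt\mu$. The constant $K_0$ is chosen so that $\|\mathsf X\|\le\frac12$. By Eqs. (25) and (26), each entry adds at most

$$\frac Ct+C\,\frac{\eta|U|}{\gamma+|\Delta|}\Big(\gamma+\frac{|\dot\Delta|}{\gamma+|\Delta|}\Big)\tag{27}$$

to the growth rate. There are two cases.

*Nonresonant entries.* These have $\Delta=\omega_++\omega_-\pm2m$ or $\Delta=2\omega_-+2m$, up to sign. They satisfy $|\Delta|\ge\mu m$ and $|\dot\Delta|\le C|\Delta|/t$. For the smallest of them, the derivative bound follows from Eq. (21) and

$$\omega_++\omega_--2m=\frac{\alpha+\beta+2\omega_+\omega_-}{\omega_++\omega_-+2m}.$$

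Thus Eq. (27) is at most $C/t+Cm\eta^2=O(1/t)$.

*The resonant entry.* For $\Delta=2(\omega_--m)$ the oscillating condensate creates phonon pairs. Equation (21) gives $|d\omega_-/dm|\le C$, so $|\dot\Delta|\le C\dot m$. Moreover

$$\eta|U_{--}|\gamma\le C\Omega m^2\eta^2=C\dot m .$$

So Eq. (27) is at most $C/t+C\dot m/(\gamma+|\Delta|)$.

Let $m_r^2$ be the positive root of Eq. (22) with $\nu=1$. The right side of that equation has modulus at least $3m^2|m^2-m_r^2|$, whence $|\Delta|\ge c|m-m_r|$. Also $|\Delta|\ge m$ when $\mu\le\frac12$, while $\gamma\ge c\eta m\ge c\tau^{-1/2}$ otherwise. The resonance therefore contributes at most

$$C\int_0^1\frac{dm}{\tau^{-1/2}+|m-m_r|}=O(\ln\tau).$$

This proves $\|u_k\|+\|v_k\|\le Q_0\equiv(\tau L)^C$ for all $k$.

### D. Large momenta

The equation for $v_k$ has the form $i\dot v_k=(e+\mathsf T)v_k+\mathsf W\bar u_k$. The matrix $\mathsf T$ is Hermitian, and $\mathsf T$, $\mathsf W$ and $\dot{\mathsf W}$ are bounded. For $e\ge1$, the combination $r_k=v_k+\mathsf W\bar u_k/2e$ obeys

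$$i\dot r_k=(e+\mathsf T)r_k+O(Q_0/e).$$

Hence $\|v_k\|\le C\tau Q_0/e$. Summing over $k$ completes the proof of Proposition 1. ∎

## VI. Beyond the truncated Wigner approximation

Let $K$ be the kinetic energy, and let $\mathcal N$ count the atoms outside the orbital $\chi(t)/\sqrt L$.

**Proposition 2.** If $p$ is large enough, the exact state $\Psi(t)$ satisfies

$$\mathrm{Prob}\big(\mathcal N>\Lambda^{1/16}\big)\le2\Lambda^{-1/40}\qquad\text{for all }|t|\le\tau .\tag{28}$$

### A. The initial state

Let $\mathcal N_\perp$ count the atoms with spin $\chi_\perp$, and let $\varepsilon_0$ be the initial mean-field energy per atom. We first prove

$$H(-\tau)\ge N\varepsilon_0+K/2+2\mathcal N_\perp-CL^4 .\tag{29}$$

Two bosons at the same point form a spin triplet, on which

$$G-\sigma_i^z\sigma_j^z=(G-1)+\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y .$$

The interaction is therefore a sum of three terms $(2N)^{-1}\sum_k(T_k^\dagger T_k-NO^2)$, where $T_k=\sum_jO_je^{-ikx_j}$ and $O\in\{\sqrt{G-1},\sigma^x,\sigma^y\}$. We split the sum over $k$ at a cutoff $k_c\ge1$.

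*The term $k=0$.* For the total spin $\mathbf S=\sum_j\boldsymbol\sigma_j$, use $S_y^2\ge0$ and $S_x^2\ge2Nn_xS_x-N^2n_x^2$. Initially $\mathbf B-\mathbf n=(|\mathbf B|-1)\mathbf n$, with $|\mathbf B|\ge2$. Together with the one-body fields, this term is at least $N\varepsilon_0+2\mathcal N_\perp-C$.

*The terms $0<|k|\le k_c$.* They contribute at least $-Ck_cL$.

*The terms $|k|>k_c$.* This part of the delta function is the derivative of a bounded function $\Theta$ with zero mean and $\|\Theta\|_2^2\le C/k_c$. After integration by parts, its expectation in a normalized state $\Psi$ is at most

$$\frac C\Lambda\sum_i\|\partial_i\Psi\|\,\|X_i\Psi\|,\qquad X_i=\sum_{j\ne i}O_j\Theta(x_i-x_j),$$

in modulus. Let $\pi_j$ project atom $j$ on zero momentum, write $\Theta_j=\Theta(x_i-x_j)$, and insert $1=\pi_j+\pi_j^\perp$ on the right of each term of $X_i$.

For the $\pi_j^\perp$ part, the Sobolev inequality gives $\|\Theta_j\pi_j^\perp\Psi\|^2\le L\|\Theta\|_2^2\|\partial_j\Psi\|^2$.

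For the other part, $\Theta_j\pi_j=\pi_j^\perp\Theta_j\pi_j$ has norm at most $\|\Theta\|_2/\sqrt L$. Its cross terms $j\ne l$ are therefore at most $CL^{-1}\|\Theta\|_2^2\|\pi_j^\perp\Psi\|\|\pi_l^\perp\Psi\|$, and $\sum_j\pi_j^\perp\le L^2K$. Altogether,

$$\|X_i\Psi\|^2\le CNL\|\Theta\|_2^2\,(1+\langle K\rangle).$$

The terms $|k|>k_c$ thus contribute at most $CL^{3/2}k_c^{-1/2}(1+\langle K\rangle)$ in modulus. Choosing $k_c=CL^3$ proves Eq. (29).

The product state has energy at most $N\varepsilon_0$, and $\mathcal N\le\mathcal N_\perp+L^2K$. So the ground state has $\langle K\rangle\le CL^4$ and $\langle\mathcal N\rangle\le CL^6$. At later times $\langle K\rangle\le CN$, because the interaction is positive and $\|\dot H\|\le N/\tau$.

### B. Terms beyond Bogoliubov theory

Following Refs. [12], we pass to the moving spin frame and represent $\Psi$ in the Fock space of the noncondensed atoms. The condensate operator is then replaced by $\sqrt{N-\mathcal N}$.

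Up to a constant, the generator is $\hat H_2+\mathcal R$, where $\hat H_2$ is the normally ordered form of Eq. (18). The leading linear terms cancel because of Eq. (6). With bounded spin coefficients, $\mathcal R$ consists of:

- number-conserving terms $O(\mathcal N^2/N)$ and linear terms $O((\mathcal N+1)^{3/2}/\sqrt N)$;
- pair terms $\int\varphi\varphi+\text{h.c.}$, multiplied by $O((\mathcal N+1)/N)$;
- cubic terms $\Lambda^{-1/2}\int\varphi^\dagger\varphi\varphi+\text{h.c.}$, multiplied by $\sqrt{1-\mathcal N/N}$;
- quartic terms $\Lambda^{-1}\int\varphi^\dagger\varphi^\dagger\varphi\varphi$.

The contact interaction is controlled by $\|\Xi\|_*^2=\sum_{ij}\int\|\varphi_i(x)\varphi_j(x)\Xi\|^2dx$. Suppose $\Xi$ has at most $\bar n+2$ excitations, with $\bar n\ge1$. Applying $\sup|\phi|^2\le\|\phi\|^2/L+2\|\phi\|\|\phi'\|$ in one coordinate gives

$$\|\Xi\|_*^2\le C\bar n^2\,\|\Xi\|\,\|(1+K)^{1/2}\Xi\| .\tag{30}$$

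If also $\|\Xi\|\le1$ and $\langle K\rangle_\Xi\le CN$, then $\|\Xi\|_*\le C\bar nN^{1/4}$. For two such vectors, the Cauchy-Schwarz inequality gives

$$|\langle\Xi,\mathcal R\,\Xi'\rangle|\le C\Big[\frac{\bar n^2}{N^{1/2}}+\frac{\bar n^2L^{1/2}}{N^{3/4}}+\frac{\bar n^{3/2}N^{1/4}}{\Lambda^{1/2}}+\frac{\bar n^2N^{1/2}}\Lambda\Big]\le\frac{C\bar n^2L^{1/2}}{\Lambda^{1/4}} .\tag{31}$$

### C. Comparison of the two evolutions

Set $\bar n=\lfloor\Lambda^{1/16}\rfloor$ and $\bar n_0=\Lambda^{1/32}$, and take $p$ so large that $Q^2\le\Lambda^{1/64}$. Let $\Phi(t)$ evolve under $\hat H_2$ from the projection of $\Psi(-\tau)$ on $\mathcal N\le\bar n_0$. Then $\|\Phi\|^2\ge1-CL^6/\bar n_0$.

Both $\hat H_2-K$ and its time derivative are form-bounded by $K/2+C(\mathcal N+L)$. The evolution is therefore well defined on the form domain of $K+\mathcal N$, as in Refs. [12].

By Proposition 1, $\langle K\rangle_\Phi\le CQ^2L^4\le N$. The Heisenberg-evolved $\mathcal N$ is quadratic and changes the particle number by at most two. By Eq. (19), its norm on states with at most $j$ excitations is at most $CQ^2(j+2)$. Hence

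$$\|\mathcal N^{64}\Phi\|\le C(Q^2\bar n_0)^{64}.$$

The part of $\Phi$ with $\mathcal N\ge\bar n-1$ consequently has norm at most $C/\Lambda$.

Let $\Pi$ project on $\mathcal N\le\bar n$. Then

$$\frac d{dt}\langle\Psi,\Pi\Phi\rangle=i\langle\Psi,\mathcal R\,\Pi\Phi\rangle+i\langle\Psi,[\hat H_2,\Pi]\Phi\rangle .\tag{32}$$

Only the part of $\Psi$ with $\mathcal N\le\bar n+2$ enters. By Eq. (31), the first term is at most $CL^{1/2}\Lambda^{-1/8}$.

The commutator contains only pair terms between the sectors $\bar n-1\le\mathcal N\le\bar n+2$. By Eq. (30), the second term is at most

$$C\sqrt L\,\bar nN^{1/4}\Lambda^{-1/2}\le CL^{3/4}\Lambda^{-3/16}.$$

Integrating over the ramp gives $|\langle\Psi,\Pi\Phi\rangle|\ge1-\Lambda^{-1/40}$ for large enough $p$. So $\|\Pi\Psi\|\ge1-\Lambda^{-1/40}$, which proves Proposition 2. ∎

## VII. Order parameter scaling

Proposition 2 gives $\langle\mathcal N\rangle/N\le C\Lambda^{-1/40}$. For $p\ge160$ it follows that

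$$|M(t)-z(t)|\le C\sqrt{\langle\mathcal N\rangle/N}\le C\tau^{-2}$$

throughout the ramp. Part (a) of the theorem now follows from Sec. IV A, and part (b) from Eqs. (14) and (17).

Part (a) proves the hypothesis (1) with all quantum fluctuations included. The critical scaling function is

$$f_M(x)=(4/x)^{1/3}\,y_{x/2}(0),\qquad x=b\tau_Q .\tag{33}$$

It does not depend on $G$.

*Nonadiabatic limit.* For $s<0$, Eq. (8) bounds $y_h/h$ and $y_h'/h$ uniformly in $h$. As $h\to0$, the ratio $y_h/h$ therefore tends to the solution of $Y''=sY+1$ that is $O(1/|s|)$ at $-\infty$. This solution is $\int_0^\infty e^{s\xi-\xi^3/3}d\xi$, so

$$f_M(x)\simeq18^{-1/3}\,\Gamma(1/3)\,x^{2/3}\approx1.022\,x^{2/3}\qquad(x\to0).\tag{34}$$

This fixes the amplitude of the power law tested in Ref. [6].

*Adiabatic limit.* With $y=h^{1/3}Y$ and $s=h^{2/3}S$, Eq. (4) becomes $h^{-2}Y_{SS}=SY-2Y^3+1$. For $S\le0$ this is slowly driven motion in a single nondegenerate well. By Eq. (8), its action at $S=-S_0$ is $O(S_0^{-3/2})$. The classical adiabatic theorem conserves that action as $h\to\infty$. Letting $S_0\to\infty$ gives $Y(0)\to2^{-1/3}$, and so $f_M(\infty)=1$.

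Reference [6] quotes $2^{1/3}$ for this plateau. The difference comes from the quartic coefficient of its Ginzburg expansion, which should be $2\Omega_c$. Its unexpanded equation of state gives the value 1.

*End of the ramp.* In physical units, part (b) reads

$$1-M_{\rm final}\simeq-\frac{\ln\big(1-e^{-\pi b\tau_Q}\big)}{\pi\Omega_c\tau_Q}.\tag{35}$$

The numerator has the Landau-Zener form $e^{-\pi b\tau_Q}$ for $b\tau_Q\gg1$, and it grows only logarithmically for $b\tau_Q\ll1$. The quantity that collapses in $b\tau_Q$ is thus $\Omega_c\tau_Q(1-M_{\rm final})$.

## VIII. Density of kinks

For a cell $\mathcal I$ of length $|\mathcal I|\in[1,2)$, let $O_{\mathcal I}$ be the value of $N_1-N_2$ in it. The operator $O_{\mathcal I}-\Lambda|\mathcal I|z$ is a sum over atoms of a bounded one-body operator. That operator has zero mean in the condensate orbital, and maps this orbital to a vector of norm at most $\sqrt{2/L}$. Hence

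$$\|(O_{\mathcal I}-\Lambda|\mathcal I|z)\,\Pi\Psi\|\le C\sqrt{\Lambda\bar n}.$$

The operators $O_{\mathcal I}$ commute. By Chebyshev's inequality, a union bound and Eq. (28), the probability that any cell deviates by more than $\Lambda^{3/4}$ is at most

$$4\Lambda^{-1/40}+CL\Lambda^{-7/16}\to0 .$$

Since $z(\tau)\to1$, this proves part (c) and completes the proof of the theorem. ∎

At fixed $h$ we have $b^{3/2}\tau=(2h)^{3/2}\tau^{-1/2}\to0$. A density-independent law in $b^{3/2}\tau_Q$ would then predict a vanishing imbalance and the full Kibble-Zurek number of kinks. The theorem instead gives full polarization and no kinks, for every fixed $b\tau_Q>0$.

This does not conflict with the data of Ref. [6], which were taken at a single density. The following estimate, which is heuristic and is not used above, suggests how the two fit together.

At freeze-out the bias induces an imbalance of order $b\tau^{2/3}$. The zero-point fluctuation of the imbalance over a length $\hat\xi$ is of order $\Lambda^{-1/2}$. Their ratio is a function of $\Lambda^{3/4}b^{3/2}\tau$, which is the variable of Ref. [6] with a density factor. The ratio diverges in the regime of the theorem. A similar comparison for thermal noise underlies Ref. [8].

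## IX. Experimental feasibility

Equation (35) can be tested without spatial resolution. It predicts

$$N_2\simeq-\frac{N\ln(1-e^{-\pi b\tau_Q})}{2\pi\Omega_c\tau_Q}$$

minority atoms at the end of the ramp, with no adjustable constant.

The theorem is asymptotic, and we have not optimized $p$, so it gives no usable numerical threshold for the density. The parameters of Ref. [6] correspond to $G=3$, $\Lambda\approx190$ and $L\approx105$, for which fluctuations are important. A test would need a denser gas and values of $b\tau_Q$ of order one. The sodium experiment [3] uses the same linear ramp, but its unequal intraspecies interactions lie outside Eq. (2).

## X. Conclusion

For a dense binary Bose gas, the biased Kibble-Zurek scaling follows from the many-body Schrödinger equation. The imbalance is a Painlevé II transcendent near the critical point and has the closed form (35) at the end of the ramp, where no kinks remain. Fluctuations are amplified at most polynomially in the quench time, so a polynomially large density suffices.

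The theorem does not cover the limit $L\to\infty$ or $\tau_Q\to\infty$ at fixed density. Nor does it give the final state when the bias and the zero-point noise are comparable. Those regimes remain open.

## References

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[2] J. Sabbatini, W. H. Zurek and M. J. Davis, Phys. Rev. Lett. **107**, 230402 (2011); New J. Phys. **14**, 095030 (2012).

[3] G. Guarda et al., arXiv:2612.07724.

[4] M. M. Rams, J. Dziarmaga and W. H. Zurek, Phys. Rev. Lett. **123**, 130603 (2019).

[5] J. Rysti et al., Phys. Rev. Lett. **127**, 115702 (2021).

[6] F. A. Bayocboc, Jr., J. Dziarmaga and W. H. Zurek, arXiv:2310.07679.

[7] P. Yang, C.-Y. Xia, S. Grieninger, H.-B. Zeng and M. Baggioli, Phys. Rev. Lett. **136**, 051602 (2026).

[8] J. Liu, P. Yang and M. Baggioli, arXiv:2606.27835.

[9] F. A. Bayocboc, Jr., J. Dziarmaga, M. M. Rams and J. Vodeb, arXiv:2607.13842.

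[10] R. Haberman, SIAM J. Appl. Math. **37**, 69 (1979); A. P. Itin and P. Törmä, arXiv:0901.4778; B. Tyagi, F. Suzuki, V. A. Chernyak and N. A. Sinitsyn, arXiv:2408.15897; N. A. Sinitsyn, arXiv:2609.14996.

[11] A. Kapaev, Phys. Lett. A **167**, 356 (1992); N. Iorgov, O. Lisovyy, N. Tamarin and Y. Zhuravlov, arXiv:2610.28227.

[12] M. Lewin, P. T. Nam and B. Schlein, Amer. J. Math. **137**, 1613 (2015); P. T. Nam and M. Napiórkowski, arXiv:1611.03961.

[13] N. Benedikter, C. Boccato and U. Morellini, arXiv:2611.23493.

[14] H. Flaschka and A. C. Newell, Commun. Math. Phys. **76**, 65 (1980).

[15] N. A. Sinitsyn, arXiv:1303.5122; arXiv:1411.4307.
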